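\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathcal{A}}
\def\Pat{\mathcal{P}}
\def\Wt{\widetilde{W}}
\def\e{\varepsilon}

\title[An optimal compression of Schwer's formula]{Hall-Littlewood Polynomials, Alcove Walks, and an Optimal Compression of Schwer's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hall-Littlewood polynomials, alcove walks, Schwer's formula, Gelfand-Tsetlin patterns, King tableaux.}
\subjclass[2020]{Primary 05E05. Secondary 33D52, 20C08.}

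\begin{document}

\begin{abstract}
Schwer's formula writes a Hall-Littlewood polynomial $P_\lambda$ of arbitrary type as a sum over alcove walks. Lenart compressed it to formulas of Haglund-Haiman-Loehr type, first in type $A$ and then, for regular $\lambda$, in types $B$ and $C$. We compress it for every root system, every dominant weight and every $\lambda$-chain. An explicit map sends alcove walks to generalized Gelfand-Tsetlin patterns, and the sum over each fiber is a product of local factors. In every type except $F_4$ we arrive at exactly $\dim V_\lambda$ terms, which is the least possible number; in type $F_4$ we come within a factor of $11$. We obtain closed formulas in all classical types, including type $D$. In type $C$ the result is a sum over King tableaux whose coefficients are products of binomials $1-t^k$.
\end{abstract}

\maketitle

\section{Introduction}

The Hall-Littlewood polynomials $P_\lambda(X;t)$ first arose in type $A$, from the enumeration of subgroups of finite abelian $p$-groups. Through Macdonald's work on spherical functions of $p$-adic groups, they are attached to every finite root system and every dominant weight $\lambda$. At $t=0$ one recovers the character of the irreducible module $V_\lambda$, and at $t=1$ an orbit sum. See \cite{mac,ram} for background.

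Two monomial expansions are well known in type $A$. Macdonald's \cite[III.5]{mac} runs over semistandard tableaux, and its coefficients are products of binomials $1-t^k$. The one coming from the Haglund-Haiman-Loehr (HHL) formula \cite{hhl} runs over a larger set of fillings, and its coefficients have the form $t^a(1-t)^b$. In arbitrary type there is Schwer's formula \cite{sch}, which we use in Ram's version \cite{ram}. It also has coefficients $t^a(1-t)^b$, and it is indexed by a still larger set of alcove walks.

Lenart \cite{len1} showed that Schwer's formula can be \emph{compressed}. His main theorem gives, in type $A$, for regular $\lambda$ and a particular $\lambda$-chain, a map from alcove walks to fillings whose fiber sums are the HHL terms. An appendix with Lubovsky deals with repeated parts. In \cite{len2} he treated regular weights in types $B$ and $C$, using fillings of an enlarged diagram, and left type $D$ and the non-regular weights open. Gaussent and Littelmann \cite{gl} compressed Schwer's formula in all types, by means of one-skeleton galleries. Klostermann \cite{klo} identified their formula with Macdonald's in type $A$ (see also \cite{bha}), and described it recursively in types $B$ and $C$. Outside type $A$, however, it generally has more than $\dim V_\lambda$ terms. For instance, when $\lambda$ is the dominant short root, it has one term of weight zero for each positive short root.

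There are other formulas in the classical types. Wheeler and Zinn-Justin \cite{wzj} gave a lattice model for the $BC_n$ Hall-Littlewood polynomials. The resulting branching rule, as stated in \cite{vde}, requires a boundary parameter to vanish, which excludes types $B$, $C$ and $D$. Colmenarejo, Gagnon and Ram \cite{cgr} recently compressed the alcove walk formula for Koornwinder polynomials to a sum over set-valued tableaux.

In this paper we remove the restrictions on the type, the weight and the $\lambda$-chain, and we carry the compression as far as it can go. An expansion of $P_\lambda$ whose coefficients have constant term $0$ or $1$, as in the formulas of \cite{mac,hhl,sch,len1,len2}, needs at least $\dim V_\lambda$ terms. We define a map from alcove walks to certain patterns, and prove that each fiber sum is an explicit product (Theorem \ref{main}). Outside types $G_2$, $F_4$ and $E_8$, there are exactly $\dim V_\lambda$ patterns (Corollary \ref{opt}). In types $G_2$ and $E_8$ the same number is reached after a local merging, described in the Appendix. In type $A$ the resulting formula is Macdonald's. The closed formulas in types $B$, $C$ and $D$ (Theorem \ref{classical} and Corollary \ref{king}) appear to be new. We do not reach the bound $\dim V_\lambda$ in type $F_4$, where our formula has at most $11\dim V_\lambda$ terms.

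The earlier compressions of Schwer's formula coarsen a walk of type $\lambda$. We first exchange the roles of $\lambda$ and of a large auxiliary weight, by a growth diagram in the spirit of Fomin \cite{fom}. The new walk can be taken to move by minuscule weights of successive Levi subsystems, whatever $\lambda$ is, and it is this walk that we coarsen. Several ingredients are known. Walks confined to the dominant chamber are Schwer's model for structure constants \cite{sch}. Our paths are Hecke paths in the sense of Kapovich and Millson \cite{km}, and products of local factors along such paths appear in \cite{gl,gr}. Haines, Kapovich and Millson \cite{hkm} expressed Levi branching coefficients as structure constants. At $t=0$, our count of patterns is a form of Littelmann's decomposition rule \cite{lit}; see \cite{wan} for a recent alcove walk approach to Levi branching multiplicities.

\section{Preliminaries}

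\subsection{Root systems}

Let $\Phi$ be a reduced finite root system, with positive roots $\Phi^+$, weight lattice $\Lambda$, Weyl group $W$ and longest element $w_0$. Put $\hgt(\mu):=\frac12\sum_{\beta\in\Phi^+}\langle\mu,\beta^\vee\rangle$; on roots this is the usual height. For a dominant weight $\lambda$, let $W_\lambda$ be its stabilizer and $W^\lambda$ the set of minimal representatives of $W/W_\lambda$. Then
\[P_\lambda(X;t):=\Big(\sum_{w\in W_\lambda}t^{\ell(w)}\Big)^{-1}\sum_{w\in W}w\Big(x^\lambda\prod_{\beta\in\Phi^+}\frac{1-tx^{-\beta}}{1-x^{-\beta}}\Big).\]

The hyperplanes $H_{\beta,k}:=\{\mu:\langle\mu,\beta^\vee\rangle=k\}$, for $\beta\in\Phi^+$ and $k\in\mathbb Z$, cut the space into alcoves. Let $A_\circ$ be the fundamental alcove, and let $\Wt:=\Lambda\rtimes W$. We write elements of $\Wt$ as $x=\tau_\kappa v$, where $\tau_\kappa$ is the translation by $\kappa$ and $v\in W$, and we call $\kappa$ the \emph{vertex} of $x$. The length $\ell(x)$ is the number of hyperplanes separating $A_\circ$ from $xA_\circ$.

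We call $x=\tau_\kappa v$ \emph{dominant} if $xA_\circ$ lies in the dominant chamber. This means that $\kappa$ is dominant and $v$ is minimal in $W_\kappa v$. Each coset $Wx$ contains exactly one dominant element. For dominant $\tau_\kappa v$ and $u\in W$, we have
\begin{equation}\label{length}
\ell(u\tau_\kappa v)=\ell(u)+2\hgt(\kappa)-\ell(v).
\end{equation}

\subsection{Alcove walks}\label{walks}

A \emph{word} for $b\in\Wt$ is a factorization of $b$ into $\ell(b)$ simple affine reflections and any number of elements of length zero. Starting from any element of $\Wt$, we may follow the word by multiplying on the right by its letters, possibly skipping some reflections. A skipped reflection is a \emph{folding}, and any other is a \emph{crossing}. At the element $x$, the reflection $s$ \emph{attempts} to cross the wall between $xA_\circ$ and $xsA_\circ$. The attempt is \emph{positive} or \emph{negative} according to the sign of the root normal to this wall and pointing toward $xsA_\circ$.

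Let $\lambda$ be dominant. A word for $\tau_\lambda$ traces an alcove path through hyperplanes $H_{\beta_1,l_1},\ldots,H_{\beta_m,l_m}$, where $m=2\hgt(\lambda)$. The sequence $\Gamma=(\beta_1,\ldots,\beta_m)$ is called a \emph{$\lambda$-chain}. Let $r_i:=s_{\beta_i}$, and let $\widehat r_i$ be the reflection in $H_{\beta_i,l_i}$. Suppose that we start at $x=\tau_\kappa v$ and fold at the positions $J=\{j_1<\cdots<j_s\}$. If exactly $k$ of these precede $i$, then the $i$-th attempt has
\begin{equation}\label{attempt}
\text{wall }\; x\widehat r_{j_1}\cdots\widehat r_{j_k}(H_{\beta_i,l_i})\quad\text{and root }\; vr_{j_1}\cdots r_{j_k}(\beta_i).
\end{equation}
The walk ends at $x\widehat r_{j_1}\cdots\widehat r_{j_s}\tau_\lambda$.

A pair $(w,J)$ is \emph{admissible} if $w\in W^\lambda$ and the walk from $w$ folds only at negative attempts. Equivalently, $w>wr_{j_1}>\cdots>wr_{j_1}\cdots r_{j_s}$ in Bruhat order. Let $\A(\Gamma)$ be the set of admissible pairs. If the walk ends at $\tau_\mu v$, we put
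\[\wt(w,J):=\mu,\qquad c(w,J):=t^{\frac12(\ell(w)+\ell(v)-|J|)}(1-t)^{|J|}.\]

\begin{theorem}[\cite{sch,ram}, in the form given in \cite{len1}]\label{schwer}
For every dominant weight $\lambda$ and every $\lambda$-chain $\Gamma$,
\[P_\lambda(X;t)=\sum_{(w,J)\in\A(\Gamma)}c(w,J)\,x^{\wt(w,J)}.\]
\end{theorem}

We need two further kinds of walks. A \emph{right walk} may fold at the letter $s$ only if $\ell(xs)<\ell(x)$. Its \emph{probability} is $t^a(1-t)^b$, where $a$ counts the crossings that decrease length and $b$ counts the foldings. \emph{Left walks} are defined in the same way, by multiplying on the left and reading the word backwards.

A \emph{dominant walk} starts at a dominant element and obeys the following rules.
\begin{itemize}
\item At a positive attempt, it crosses with probability $1$.
\item At a negative attempt on a wall through the origin, it folds with probability $1$.
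\item At any other negative attempt, it crosses with probability $t$ and folds with probability $1-t$.
\end{itemize}
All of its elements are dominant.

\begin{lemma}\label{project}
Replacing each element $x$ of a right walk by the dominant element of $Wx$ gives a dominant walk. The probabilities of the right walks with a given start and a given image add up to the probability of that image.
\end{lemma}

\begin{proof}
If the wall of an attempt contains the origin, then $xs\in Wx$, so all outcomes have the same image. Otherwise, $\ell(xs)<\ell(x)$ if and only if the wall separates $xA_\circ$ from the origin. This condition is invariant under $W$, and for dominant $x$ it says that the attempt is negative.
\end{proof}

\subsection{Parabolic $R$-polynomials}

Let $\omega$ be dominant. For $\xi\in W\omega$, let $\ell(\xi)$ be the least length of an element $v$ with $v\omega=\xi$. Let $\preceq$ be the reverse of the Bruhat order on $W\omega\simeq W/W_\omega$, so that $\omega$ is the largest element.

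Define polynomials $R(\xi,\eta)$ by $R(\omega,\eta):=\delta_{\omega\eta}$ and the following recursion. If $\alpha$ is a simple root with $\langle\xi,\alpha^\vee\rangle>0$ and $s=s_\alpha$, then
\begin{equation}\label{rec}
R(s\xi,\eta)=\begin{cases}R(\xi,s\eta)&\text{if }\langle\eta,\alpha^\vee\rangle\le0,\\ (1-t)R(\xi,\eta)+tR(\xi,s\eta)&\text{if }\langle\eta,\alpha^\vee\rangle>0.\end{cases}
\end{equation}
These are Deodhar's parabolic $R$-polynomials with parameter $-1$ \cite{deo}, normalized and written in $t=q^{-1}$. In particular, they do not depend on the choices of $\alpha$. We have
\begin{equation}\label{support}
R(\xi,\eta)\text{ has constant term $1$ if }\xi\preceq\eta,\quad\text{and}\quad R(\xi,\eta)=0\text{ otherwise}.
\end{equation}
This follows by induction on $\ell(\xi)$. Indeed, in the setting of (\ref{rec}), the lifting property of Bruhat order says that $s\xi\preceq\eta$ if and only if $\xi\preceq\max(\eta,s\eta)$.

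\section{The compression}

\subsection{Paths and patterns}

Let $\Psi\subseteq\Phi$ be generated by some of the simple roots, and let $\omega\ne0$ be a $\Psi$-dominant vector in its span. We call $\omega$ \emph{minuscule} if $\langle\omega,\beta^\vee\rangle\in\{0,1\}$ for all $\beta\in\Psi^+$. We call it \emph{quasi-minuscule} if it is the dominant short root of a component of $\Psi$; in a simply-laced component all roots count as short. Assume that one of these holds. In the definition of paths, orbits, stabilizers and dominance all refer to $\Psi$.

A \emph{straight step} is an element $\xi$ of the orbit of $\omega$. Its initial direction, final direction and displacement are all $\xi$. In the quasi-minuscule case there is also a \emph{folded step} $0_\gamma$ for each positive root $\gamma$ in the orbit. It moves by $-\gamma/2$ and then back, so it has initial direction $-\gamma$, final direction $\gamma$, and displacement $0$. In sums, a step stands for its displacement.

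\begin{definition}
A \emph{path} of type $(\Psi,\omega)$ from a dominant weight $\kappa_0$ is an infinite sequence of steps $\pi=(\delta_1,\delta_2,\ldots)$ such that
\begin{itemize}
\item the polygonal line starting at $\kappa_0$ with these steps stays in the closed dominant chamber;
\item $\xi_k\preceq\eta_k$ for all $k\ge1$, where $\xi_k$ is the final direction of $\delta_k$ and $\eta_k$ is the initial direction of $\delta_{k+1}$.
\end{itemize}
Its \emph{vertices} are $\kappa_k:=\kappa_0+\delta_1+\cdots+\delta_k$.
\end{definition}

Directions increase along a path, so a path has at most one folded step. A step $\xi\ne\omega$ pairs negatively with some simple coroot, so the number of times it can be repeated from a given vertex is bounded. Hence there are finitely many paths from $\kappa_0$, and each of them ends with $\omega,\omega,\ldots$. We put
\[\wt(\pi):=\kappa_0+\sum_{k\ge1}(\delta_k-\omega).\]
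This weight is dominant for the roots of $\Psi$ orthogonal to $\omega$.

The \emph{local factor} at a vertex $\kappa$, entered in direction $\xi$ and left in direction $\eta$, is
\begin{equation}\label{local}
\psi_\kappa(\xi,\eta):=\sum_{\xi'\in W_\kappa\xi}t^{\ell(\xi)-\ell(\xi')}R(\xi',\eta).
\end{equation}
Since the path stays in the chamber, $\xi$ is the smallest element of $W_\kappa\xi$ and $\eta$ is the largest element of $W_\kappa\eta$. By (\ref{support}), the factor is therefore a polynomial with constant term $1$ if $\xi\preceq\eta$, and it would vanish otherwise. It equals $1$ when $\xi=\eta=\omega$.

A step $\delta$ taken from $\kappa$ also carries a factor. We put
\[\chi_\kappa(0_\gamma):=t^{\hgt(\gamma)-1}(1-t)\quad\text{if }\langle\kappa,\gamma^\vee\rangle>1,\]
and $\chi_\kappa(\delta):=1$ in all other cases. Note that if $0_\gamma$ is taken from $\kappa$ and $\langle\kappa,\gamma^\vee\rangle=1$, then $\gamma$ is simple. Indeed, the dominant vector $\kappa-\gamma/2$ is then orthogonal to each simple root $\alpha$ in the support of $\gamma$. So $\langle\gamma,\alpha^\vee\rangle$ is even for all such $\alpha$, and it is positive for one of them; as $\gamma$ is short, this forces $\gamma=\alpha$. Finally, let
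\[\psi(\pi):=\prod_{k\ge1}\chi_{\kappa_{k-1}}(\delta_k)\,\psi_{\kappa_k}(\xi_k,\eta_k).\]

\begin{definition}
Let $\varpi_1,\ldots,\varpi_h$ be dominant weights of $\Phi$. Put $\Psi_0:=\Phi$ and $\Psi_j:=\{\beta\in\Psi_{j-1}:\beta\perp\varpi_j\}$, and let $\omega_j$ be the orthogonal projection of $\varpi_j$ to the span of $\Psi_{j-1}$. The sequence is a \emph{flag} if $\Psi_h=\emptyset$ and each $\omega_j$ is minuscule or quasi-minuscule for $\Psi_{j-1}$. The flag is \emph{minuscule} if every $\omega_j$ is.
\end{definition}

Every irreducible root system other than $G_2$, $F_4$ and $E_8$ has a minuscule fundamental weight. In those three types the dominant short root is fundamental, and none of them is a proper parabolic subsystem of an irreducible finite root system. So flags always exist, and minuscule flags exist when $\Phi$ has no component of these three types. We fix a flag.

\begin{definition}
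A \emph{pattern} of shape $\lambda$ is a sequence $T=(\pi_1,\ldots,\pi_h)$, where $\pi_j$ is a path of type $(\Psi_{j-1},\omega_j)$, the path $\pi_1$ starts at $\lambda$, and $\pi_{j+1}$ starts at $\wt(\pi_j)$. We put
\[\wt(T):=\wt(\pi_h),\qquad\psi_T:=\psi(\pi_1)\cdots\psi(\pi_h),\]
and denote the set of patterns by $\Pat(\lambda)$. A path or pattern is \emph{reduced} if it has no step $0_\gamma$ with $\gamma$ non-simple.
\end{definition}

Thus $\psi_T$ is a nonzero polynomial. Its constant term is $1$ if $T$ is reduced, and $0$ otherwise.

\subsection{The pattern map}

Fix a $\lambda$-chain $\Gamma$ of length $m$. Choose $N>m+1$ so large that the $N$-th step of $\pi_j$ is $\omega_j$, for all $j$ and all patterns of shape $\lambda$. Let
\[\zeta:=N(\varpi_1+\cdots+\varpi_h).\]
Choose a word for $\tau_\zeta$ made of $N$ words for $\tau_{\varpi_1}$, then $N$ words for $\tau_{\varpi_2}$, and so on. We call these subwords \emph{blocks}. The $N$ blocks belonging to $\varpi_j$ form the $j$-th \emph{stage}.

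\begin{proposition}\label{dual}
Let $w\in W^\lambda$. There is an explicit bijection from the admissible pairs $(w,J)$ to the right walks from $w_0\tau_\lambda w^{-1}$ along the word for $\tau_\zeta$. If $\wt(w,J)=\mu$ and the corresponding walk has probability $\Pr$, then this walk ends in $W\tau_{\zeta+\mu}$, and
\[c(w,J)=t^{\ell(w)-\hgt(\lambda-\mu)}\Pr.\]
\end{proposition}

The bijection is constructed in Section \ref{pfdual}.

\begin{definition}
Given $(w,J)\in\A(\Gamma)$, take the walk of Proposition \ref{dual} and project it to a dominant walk, as in Lemma \ref{project}. Suppose that a block of the $j$-th stage leads from $\tau_\kappa v$ to an element with vertex $\kappa'$. For this block, record the step with initial direction $v\omega_j$ and displacement $\kappa'-\kappa-(\varpi_j-\omega_j)$. Let $\pi_j$ consist of the $N$ steps recorded in the $j$-th stage, followed by $\omega_j,\omega_j,\ldots$. The \emph{pattern map} is $f(w,J):=(\pi_1,\ldots,\pi_h)$.
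\end{definition}

That these steps exist and form a pattern is part of the next theorem.

\subsection{Compressing Schwer's formula}

\begin{theorem}\label{main}
For any root system, dominant weight $\lambda$, $\lambda$-chain $\Gamma$ and flag, the pattern map is a weight-preserving surjection $f:\A(\Gamma)\to\Pat(\lambda)$. For every pattern $T$, we have
\begin{equation}\label{compress}
\sum_{(w,J)\in f^{-1}(T)}c(w,J)=\psi_T.
\end{equation}
Consequently,
\begin{equation}\label{formula}
P_\lambda(X;t)=\sum_{T\in\Pat(\lambda)}\psi_T\,x^{\wt(T)}.
\end{equation}
\end{theorem}

The proof is given in Section \ref{pfmain}. Grouping the patterns by their first path, and applying (\ref{formula}) to $\Psi_1$, we also obtain the branching rule
\begin{equation}\label{branch}
P_\lambda=\sum_\pi\psi(\pi)\,P^{\Psi_1}_{\wt(\pi)},
\end{equation}
where $\pi$ runs over the paths of type $(\Phi,\omega_1)$ from $\lambda$.

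\begin{corollary}\label{opt}
The number of reduced patterns of weight $\mu$ is the multiplicity of $\mu$ in $V_\lambda$. For a minuscule flag, {\rm(\ref{formula})} has exactly $\dim V_\lambda$ terms. No expansion $P_\lambda=\sum_ic_i(t)x^{\mu_i}$ with all $c_i(0)\in\{0,1\}$ has fewer.
\end{corollary}

\begin{proof}
Set $t=0$, and note that all patterns of a minuscule flag are reduced.
\end{proof}

\subsection{The classical types}

In the usual coordinates, take $\varpi_j=\e_1+\cdots+\e_j$, where $j\le n$ in types $B_n$ and $C_n$, and $j\le n-1$ in type $D_n$. Then $\omega_j=\e_j$. This flag is minuscule in types $C$ and $D$, and quasi-minuscule at each stage in type $B$. Each stage looks like the first one in a smaller rank, so we describe only the first. The directions are ordered by
\[-\e_1\prec\cdots\prec-\e_n\prec\e_n\prec\cdots\prec\e_1,\]
except that $\pm\e_n$ are incomparable in type $D$.

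In type $D$, let $\nu_i$ be $\lambda_i$ minus the number of steps $-\e_i$, for $i<n$, and let $\mu=\wt(\pi)$. This identifies the paths from $\lambda$ with the solutions, congruent to $\lambda_1$ modulo $\mathbb Z$, of the Gelfand-Tsetlin inequalities
\[\lambda_1\ge\nu_1\ge\lambda_2\ge\cdots\ge\nu_{n-1}\ge|\lambda_n|,\qquad\nu_1\ge\mu_2\ge\nu_2\ge\cdots\ge\nu_{n-1}\ge|\mu_n|.\]

\begin{theorem}\label{classical}
Suppose that a path of type $B_n$, $C_n$ or $D_n$ enters $\kappa$ in direction $\xi=\pm\e_a$ and leaves it in direction $\eta$. Let $d$ be the number of $i$ with $|\kappa_i|=|\kappa_a|$, where $\kappa_i$ now denotes a coordinate. If $\eta\in W_\kappa\xi$, then $\psi_\kappa(\xi,\eta)=1$. Otherwise,
\[\psi_\kappa(\xi,\eta)=\begin{cases}
1-t^{2d}&\text{in types $B$ and $C$, if }\kappa_a=0,\\
(1-t^d)(1+t^{d-1})&\text{in type $D$, if }\kappa_a=0\text{ and }d\ge2,\\
1-t^d-t^{n-a}(1-t)&\text{in type $D$, if }\eta=-\xi,\\
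1-t^d&\text{in all other cases.}
\end{cases}\]
In type $B$, a folded step $0_{\e_a}$ from $\kappa$ contributes $t^{n-a}(1-t)$ if $\kappa_a>\frac12$, and $1$ if $\kappa_a=\frac12$.
\end{theorem}

The third case occurs at most once in each path. In type $B$ this flag gives coefficients of the form $t^a\prod(1-t^k)$, but there are non-reduced patterns. The minimal number of terms is obtained there from a flag that begins with the spin weight.

\begin{example}
In type $D_3$, take $\lambda=(2,1,0)$. There are four patterns of weight $\e_2$. We list them without the tails $\omega_j,\omega_j,\ldots$.
\[\begin{array}{|c|c|c|c|}\hline
\pi_1&\wt(\pi_1)&\pi_2&\psi_T\\\hline
(-\e_1)&(0,1,0)&\emptyset&(1-t)(1+t-t^2)\\
(-\e_2,\e_2)&(0,1,0)&\emptyset&1-t\\
(\e_3,\e_2)&(0,2,1)&(-\e_3)&1-t\\
(-\e_3,\e_2)&(0,2,-1)&(\e_3)&1-t\\\hline
\end{array}\]
The total is $(1-t)(4+t-t^2)$. As predicted by $D_3=A_3$, this is the coefficient of $x_1^2x_2^2x_3x_4$ in the type $A$ polynomial $P_{(3,2,1)}$.
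\end{example}

In type $C$ the formula can be written with tableaux. Let $m_s(\nu)$ be the number of parts of $\nu$ equal to $s$. For a horizontal strip $\lambda/\nu$, Macdonald's coefficient is
\[\psi_{\lambda/\nu}:=\prod_{s\ge1\,:\,m_s(\nu)=m_s(\lambda)+1}(1-t^{m_s(\nu)}).\]
For a semistandard tableau $S$, let $\psi^A_S$ be the product of these coefficients over the strips occupied by the letters. A \emph{King tableau} \cite{kin} is a semistandard tableau in the alphabet $1<\bar1<\cdots<n<\bar n$ whose entries in row $i$ are at least $i$. Its monomial $x^S$ has a factor $x_i$ for each entry $i$, and a factor $x_i^{-1}$ for each entry $\bar\imath$.

\begin{corollary}\label{king}
In type $C_n$, for every partition $\lambda$ with at most $n$ parts,
\[P_\lambda(X;t)=\sum_S\psi^A_S\,\prod_i\big(1-t^{2(i-\rho_i)}\big)\;x^S.\]
The sum is over the King tableaux of shape $\lambda$. The product is over those $i$ for which both $i$ and $\bar\imath$ lie in the first column of $S$, and $\rho_i$ is the row of this entry $i$.
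\end{corollary}

\begin{example}
Let $n=2$ and $\lambda=(2,1)$. The tableaux with rows $(1\,\bar1;\,2)$ and $(2\,2;\,\bar2)$ contribute $1-t$ and $1-t^2$ to the coefficient of $x_2$. Their sum $(1-t)(2+t)$ agrees with the computation in \cite{len2}. For this weight, Schwer's formula has $70$ terms, the formula of \cite{len2} has $27$, and ours has $16$.
\end{example}

Theorem \ref{classical} and Corollary \ref{king} are proved in Section \ref{pfclassical}.

\section{The proof of Proposition \ref{dual}}\label{pfdual}

The following lemma is a bijective form of the fact that a product in the affine Hecke algebra can be expanded from either side.

\begin{lemma}\label{growth}
Fix words for $a,b\in\Wt$. There is an explicit bijection between the right walks from $a$ along the word for $b$ and the left walks from $b$ along the word for $a$. It preserves the endpoint and the probability.
\end{lemma}

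\begin{proof}
Consider walks from the identity that use the letters of $a$ on the left and those of $b$ on the right, in some fixed interleaving. If the letters of $a$ all come first, none of them decreases length, so none is folded, and we get the right walks from $a$. If the letters of $b$ all come first, we get the left walks from $b$. It therefore suffices to interchange a left letter $s$ and a right letter $s'$ that are applied consecutively, starting at some element $x$.

This is trivial if one of the two letters has length zero. Otherwise we use the following local rules.
\begin{itemize}
\item Suppose that $sx\ne xs'$. Then $s$ is a left descent of $x$ if and only if it is one of $xs'$, because $s'$ changes the sign of no positive affine root other than its own. Likewise, $s'$ is a right descent of $x$ if and only if it is one of $sx$. We let each letter keep its status as a crossing or a folding.
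\item Suppose that $sx=xs'$. Then left multiplication by $s$ and right multiplication by $s'$ agree on the pair $\{x,sx\}$. We keep the sequence of three elements unchanged.
\end{itemize}
Both rules are invertible, and both preserve the endpoint and the probability. We apply them in each cell of the rectangle whose sides are the two words.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{dual}}]
Let $\iota$ be inversion in $\Wt$ followed by conjugation by the linear map $-w_0$, which fixes $A_\circ$. This anti-automorphism preserves length, so it turns left walks into right walks with the same probability. Explicitly,
\[\iota(\tau_\mu v)=w_0v^{-1}\tau_\mu w_0.\]

Apply Lemma \ref{growth} to $a:=\tau_{w_0\zeta}$ and $b:=w_0w\tau_\lambda$. For $a$ we use the image under $\iota$ of the word for $\tau_\zeta$. For $b$ we use a word for $w_0w$ followed by the word that defines $\Gamma$; this is a word by (\ref{length}).

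We have $aw_0w=w_0\tau_\zeta w$, and by (\ref{length}) this element has length $\ell(a)+\ell(w_0w)$. So a right walk from $a$ has no choices until it reaches $w_0\tau_\zeta w$. Since $\langle\zeta,\alpha^\vee\rangle\ge N>m+1$ for every simple root $\alpha$, all its later elements have the form $w_0\tau_\zeta y$ with $\tau_\zeta y$ dominant. Hence a letter decreases length exactly when its attempt at $y$ is negative. The right walks from $a$ are therefore the admissible pairs $(w,J)$.

Suppose that the walk $(w,J)$ ends at $\tau_\mu v$, and that it has $n_+$ positive and $n_-$ negative crossings. By (\ref{length}),
\[n_+-n_-=2\hgt(\mu)+\ell(w)-\ell(v),\qquad n_++n_-+|J|=2\hgt(\lambda).\]
So $n_-=\hgt(\lambda-\mu)+\frac12(\ell(v)-\ell(w)-|J|)$, and
\[c(w,J)=t^{\ell(w)-\hgt(\lambda-\mu)}\,t^{n_-}(1-t)^{|J|}.\]

Lemma \ref{growth} now gives a left walk from $b$ ending at $w_0\tau_{\zeta+\mu}v$, with probability $t^{n_-}(1-t)^{|J|}$. Its image under $\iota$ is a right walk along the word for $\tau_\zeta$, from $\iota(b)=w_0\tau_\lambda w^{-1}$ to $w_0v^{-1}\tau_{\zeta+\mu}$.
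\end{proof}

\section{The proof of Theorem \ref{main}}\label{pfmain}

We regard a dominant walk as a linear operator on formal combinations of symbols $[x]$, with $x$ dominant. It sends $[x]$ to the sum of the endpoints of the walks from $x$, weighted by their probabilities. We compute this operator at one vertex, then along one block, and then along the whole word.

\subsection{One vertex}

In this subsection and the next, we fix $(\Psi,\omega)$ and work entirely in the root system $\Psi$. In particular, $W$ and $w_0$ refer to $\Psi$. Let $w_\omega$ be the longest element of $W_\omega$, and put
\[z:=w_\omega w_0,\qquad\omega^*:=-w_0\omega.\]
Then $z\omega^*=-\omega$. So $v\mapsto vz$ is a bijection from $\{v:v\omega=\xi\}$ to $\{y:y\omega^*=-\xi\}$. Writing $v$ as a minimal coset representative times an element of $W_\omega$, we find that
\begin{equation}\label{vz}
\ell(vz)=\ell(v)+\ell(z)-2\ell(\xi)\qquad\text{if }v\omega=\xi.
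\end{equation}

On formal combinations of symbols $[y]$ with $y\in W$, define for each simple reflection $s$
\[[y]M_s:=\begin{cases}[ys]&\text{if }ys<y,\\t[ys]+(1-t)[y]&\text{if }ys>y.\end{cases}\]
Define $L_s[y]$ in the same way, with $sy$ in place of $ys$. Every $L_s$ commutes with every $M_{s'}$, by the two local rules in Lemma \ref{growth} with the order reversed. Let $U$ be the product of the $M_s$ along a reduced word for $z^{-1}$, and let
\[p_\eta:=\sum_{y\omega=\eta}t^{\ell(y)}[y],\qquad q_\xi:=t^{\ell(\xi)-\ell(z)}\sum_{y\omega^*=-\xi}t^{\ell(y)}[y].\]

\begin{lemma}\label{finite}
We have $q_\xi U=\sum_\eta R(\xi,\eta)\,p_\eta$.
\end{lemma}

\begin{proof}
For $v\in W_\omega$, equation (\ref{vz}) gives $\ell(vz)=\ell(v)+\ell(z)$, so $[vz]U=[v]$. Hence $q_\omega U=p_\omega$.

Now let $s=s_\alpha$, with $\alpha$ simple and $\langle\xi,\alpha^\vee\rangle>0$. Every $y$ occurring in $q_\xi$ satisfies $sy<y$, so $L_sq_\xi=q_{s\xi}$. Moreover,
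\[L_sp_\eta=\begin{cases}t\,p_{s\eta}&\text{if }\langle\eta,\alpha^\vee\rangle<0,\\p_\eta&\text{if }\langle\eta,\alpha^\vee\rangle=0,\\p_{s\eta}+(1-t)p_\eta&\text{if }\langle\eta,\alpha^\vee\rangle>0.\end{cases}\]
The middle case holds because $p_\eta$ is then a combination of vectors $[y]+t[sy]$ with $sy>y$, and these are fixed by $L_s$. Applying $L_s$ to the identity for $\xi$ and using (\ref{rec}), we get the identity for $s\xi$.
\end{proof}

Let $\kappa$ be dominant. Define $p_{\kappa,\eta}$ and $q_{\kappa,\xi}$ from $p_\eta$ and $q_\xi$ by keeping only the terms with $y$ minimal in $W_\kappa y$, and writing $[\tau_\kappa y]$ for $[y]$. For such $y$, the vectors $y\omega$ and $y\omega^*$ are dominant for $W_\kappa$. It follows that $p_{\kappa,\eta}\ne0$ exactly when $\eta$ is the largest element of $W_\kappa\eta$, and $q_{\kappa,\xi}\ne0$ exactly when $\xi$ is the smallest element of $W_\kappa\xi$.

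\begin{lemma}\label{vertex}
If $q_{\kappa,\xi}\ne0$, then the dominant walk along a reduced word for $z^{-1}$ sends $q_{\kappa,\xi}$ to $\sum_\eta\psi_\kappa(\xi,\eta)\,p_{\kappa,\eta}$.
\end{lemma}

\begin{proof}
For $y$ minimal in $W_\kappa y$, put $\sigma[\tau_\kappa y]:=\sum_{u\in W_\kappa}t^{\ell(u)}[uy]$. We claim that $\sigma$ intertwines the letter $s$ of the dominant walk with $M_s$.

Suppose that $ys$ is also minimal in its coset. Then the wall of the attempt misses the origin. The attempt is positive exactly when $ys<y$, which is equivalent to $uys<uy$ for each $u\in W_\kappa$. This proves the claim in this case. Otherwise $ys=s'y$ for a simple reflection $s'\in W_\kappa$, and the folding is forced. Then $\sigma[\tau_\kappa y]$ is a combination of vectors $[y']+t[y's]$ with $y's>y'$, so it is fixed by $M_s$.

From the definitions,
\[\sigma(q_{\kappa,\xi})=\sum_{\xi'\in W_\kappa\xi}t^{\ell(\xi)-\ell(\xi')}q_{\xi'}.\]
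By Lemma \ref{finite}, the operator $U$ sends this to $\sum_\eta\psi_\kappa(\xi,\eta)p_\eta$. We recover the preimage under $\sigma$ by keeping the terms $[y]$ with $y$ minimal in $W_\kappa y$.
\end{proof}

\subsection{One block}

Counting the positive coroots that pair negatively with $\xi$, with the absolute values of the pairings as multiplicities, gives $\hgt(\omega-\xi)$. Counting them without multiplicities gives $\ell(\xi)$. Hence
\begin{equation}\label{height}
\ell(\xi)=\begin{cases}\hgt(\omega-\xi)-1&\text{if $\omega$ is quasi-minuscule and $\xi$ is negative},\\\hgt(\omega-\xi)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{block}
If $p_{\kappa,\xi}\ne0$, then the dominant walk along any word for $\tau_\omega$ sends $p_{\kappa,\xi}$ to
\[\sum_\delta t^{\hgt(\omega-\delta)}\chi_\kappa(\delta)\sum_\eta\psi_{\kappa+\delta}(\xi_\delta,\eta)\,p_{\kappa+\delta,\eta}.\]
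Here $\delta$ runs over the steps from $\kappa$ that have initial direction $\xi$ and stay in the dominant chamber, and $\xi_\delta$ is the final direction of $\delta$.
\end{lemma}

\begin{proof}
We write $\tau_\omega=(\tau_\omega z)z^{-1}$. Right multiplication by $\tau_\omega z$ sends $\tau_\kappa v$ to $\tau_{\kappa+v\omega}\,vz$.

Suppose that $\omega$ is minuscule. All hyperplanes between $A_\circ$ and $A_\circ+\omega$ pass through $\omega$, and $\tau_\omega z$ has length zero. After moving the letters of length zero to the front, the word is $\tau_\omega z$ followed by a reduced word for $z^{-1}$. The first letter does not move the alcove, so it preserves dominance. By (\ref{vz}), it sends $p_{\kappa,\xi}$ to $t^{\ell(\xi)}q_{\kappa+\xi,\xi}$. Now apply (\ref{height}) and Lemma \ref{vertex}.

Suppose that $\omega$ is quasi-minuscule. Then $z=s_\omega$, and $\tau_\omega z$ is the simple affine reflection in $H_{\omega,1}$. This is the only wall of $A_\circ$ separating it from $A_\circ+\omega$. So the word is this reflection followed by a reduced word for $z^{-1}$. At each element occurring in $p_{\kappa,\xi}$, the first attempt has root $\xi$, and its wall passes through $\kappa+\xi/2$.

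If this wall misses the origin, crossing it preserves dominance. As above, crossing then sends $p_{\kappa,\xi}$ to $t^{\ell(\xi)}q_{\kappa+\xi,\xi}$. It has probability $1$ if $\xi$ is positive and $t$ if $\xi$ is negative. By (\ref{height}), it contributes $t^{\hgt(\omega-\xi)}q_{\kappa+\xi,\xi}$ in both cases.

If $\xi=-\gamma$ is negative, the walk may also fold. It does so with probability $1-t$ if $\langle\kappa,\gamma^\vee\rangle>1$, and with probability $1$ if $\langle\kappa,\gamma^\vee\rangle=1$. In the latter case $\gamma$ is simple, and the straight step would leave the chamber. Since $\omega^*=\omega$ and $\ell(z)=\ell(\gamma)+\ell(-\gamma)$, we have
\[p_{\kappa,-\gamma}=t^{\ell(-\gamma)}q_{\kappa,\gamma}=t^{\hgt(\omega)+\hgt(\gamma)-1}q_{\kappa,\gamma}.\]
So folding contributes $t^{\hgt(\omega)}\chi_\kappa(0_\gamma)\,q_{\kappa,\gamma}$. In each case, Lemma \ref{vertex} finishes the computation.
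\end{proof}

\subsection{The whole word}

We return to $\Phi$, and write $W_j$ for the Weyl group of $\Psi_j$.

\begin{lemma}\label{levi}
Suppose that a block of the $j$-th stage starts at a dominant element $\tau_\kappa v$ with $v\in W_{j-1}$. Up to translations orthogonal to $\Psi_{j-1}$, its dominant walks are those of the root system $\Psi_{j-1}$ along a word for $\tau_{\omega_j}$, with the same probabilities.
\end{lemma}

\begin{proof}
The group $W_{j-1}$ permutes the positive roots outside $\Psi_{j-1}$. By (\ref{attempt}) and induction along the block, every attempt with $\beta_i\notin\Psi_{j-1}$ is positive. So the walk folds only at roots in $\Psi_{j-1}$.

Keeping only the hyperplanes of $\Psi_{j-1}$, the alcove path of the block becomes a reduced alcove path for $\Psi_{j-1}$, from its fundamental alcove to the translate by $\omega_j$. By (\ref{attempt}), corresponding attempts have the same walls and the same roots, so they obey the same rules. The endpoints differ by the translation by $\varpi_j-\omega_j$.
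\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
For a dominant weight $\kappa$, put
\[E_j(\kappa):=\sum_vt^{\ell(v)}[\tau_\kappa v],\]
summed over the $v\in W_j$ for which $\tau_\kappa v$ is dominant. For $v\in W_j$, this condition is the same for $\Phi$ as for $\Psi_j$. In the notation attached to $(\Psi_{j-1},\omega_j)$, we therefore have
\[E_{j-1}(\kappa)=\sum_\xi p_{\kappa,\xi},\qquad E_j(\kappa)=p_{\kappa,\omega_j}.\]

The dominant element of the coset of $w_0\tau_\lambda w^{-1}$ is $\tau_\lambda w^{-1}$, for $w\in W^\lambda$. If we weight it by $t^{\ell(w)}$ and sum over $w$, we obtain $E_0(\lambda)$.

Suppose that the paths $\pi_1,\ldots,\pi_{j-1}$ have been recorded, and that the walks recording them contribute a multiple of
\[E_{j-1}\big(\kappa_0+N(\varpi_1+\cdots+\varpi_{j-1})\big).\]
Here $\kappa_0=\wt(\pi_{j-1})$, or $\kappa_0=\lambda$ if $j=1$. The added vector is orthogonal to $\Psi_{j-1}$. By Lemma \ref{levi}, we may apply Lemma \ref{block} to each of the $N$ blocks of the $j$-th stage. The index $\delta$ in that lemma is the step recorded by the block.

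A sequence of steps $\delta_1,\ldots,\delta_N$ has a nonzero contribution exactly when it stays in the chamber and its directions increase. It is then the beginning of a path $\pi_j$, since it can be continued by $\omega_j,\omega_j,\ldots$. By the choice of $N$, we have $\delta_N=\omega_j$, so only $\eta=\omega_j$ survives at the last vertex. The contribution is the previous multiple times
\[t^{\hgt(\kappa_0-\wt(\pi_j))}\,\psi(\pi_j)\,E_j\big(\wt(\pi_j)+N(\varpi_1+\cdots+\varpi_j)\big).\]
For $0<t<1$ every walk has positive probability, so no walk records any other sequence. Thus $f$ takes values in $\Pat(\lambda)$.

After $h$ stages, the walks recording the pattern $T$ contribute
\[t^{\hgt(\lambda-\wt(T))}\,\psi_T\,[\tau_{\zeta+\wt(T)}].\]
Compare this with Proposition \ref{dual}, using Lemma \ref{project}. The endpoint shows that $f$ preserves weights, and the coefficient gives (\ref{compress}). Since $\psi_T\ne0$, the map $f$ is onto. Finally, (\ref{formula}) follows from Theorem \ref{schwer}.
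\end{proof}

\section{The proof of Theorem \ref{classical}}\label{pfclassical}

\begin{lemma}\label{vector}
For $\omega=\e_1$ in types $B_n$, $C_n$ and $D_n$, we have $R(\xi,\xi)=1$, and $R(\xi,\eta)=1-t$ for $\xi\prec\eta$. The only exception is that, in type $D_n$,
\[R(-\e_a,\e_a)=(1-t)(1-t^{n-a}).\]
\end{lemma}

\begin{proof}
We use induction, passing from $\xi$ to $s\xi\prec\xi$ by (\ref{rec}). By (\ref{support}), we may assume that $s\xi\preceq\eta$. The first line of (\ref{rec}) copies the value $R(\xi,s\eta)$. This value is not exceptional, since $s\eta=-\xi$ would force $\langle\eta,\alpha^\vee\rangle>0$.

The second line gives $(1-t)\cdot1+t\cdot0$ if $\eta=\xi$. In type $D$, if $s\xi=-\e_a$ and $\eta=\e_a$, it gives
\[(1-t)^2+t(1-t)(1-t^{n-a-1})=(1-t)(1-t^{n-a}).\]
In all other cases it gives $(1-t)^2+t(1-t)=1-t$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{classical}}]
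The orbit $W_\kappa\xi$ is an interval for $\preceq$. Let $G(t):=\sum_{\xi'\in W_\kappa\xi}t^{\ell(\xi)-\ell(\xi')}$ and $[k]:=1+t+\cdots+t^{k-1}$. Then $G=[2d]$ in types $B$ and $C$ if $\kappa_a=0$. In type $D$, if $\kappa_a=0$ and $d\ge2$, then
\[G=[2d-1]+t^{d-1}=[d](1+t^{d-1}).\]
In all other cases $G=[d]$.

Suppose that $\eta\notin W_\kappa\xi$. If $-\eta\in W_\kappa\xi$, then $-\eta=\xi$, since both are the smallest element of this orbit. It follows that $\xi'\prec\eta$ for all $\xi'\in W_\kappa\xi$. By Lemma \ref{vector}, the sum (\ref{local}) equals $(1-t)G(t)$, except that in type $D$ we must subtract $t^{n-a}(1-t)$ when $\eta=-\xi$. This gives the four cases.

Suppose that $\eta\in W_\kappa\xi$, so that $\eta$ is the largest element of the orbit. If the orbit is a chain with $k$ elements, the sum is $(1-t)[k-1]+t^{k-1}=1$. Otherwise we are in type $D$, with $\kappa_a=0$, $\eta=-\xi$ and $n-a=d-1$. The sum is then
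\[(1-t)\big([2d-2]+t^{d-1}\big)-(1-t)t^{d-1}+t^{2d-2}=1.\]
The last assertion holds because $\hgt(\e_a)=n-a+1$ in type $B_n$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{king}}]
The negative steps of a path from $\lambda$ remove a horizontal strip $\lambda/\nu$, from right to left. The positive steps then add a horizontal strip $(\infty,\mu)/\nu$, from left to right, where $\mu$ has at most $n-1$ parts. The second condition says that $\nu/\mu$ is a horizontal strip. The weight of the path is $(2|\nu|-|\lambda|-|\mu|,\,\mu)$. Fill $\nu/\mu$ with $n$ and $\lambda/\nu$ with $\bar n$, and repeat with $\mu$. This is a bijection from patterns to King tableaux. It preserves weights after reversing the order of the variables, which does not change $P_\lambda$.

We now read off the factors from Theorem \ref{classical}. A step that lowers a coordinate to $s\ge1$ contributes $1$ if the next step lowers a coordinate equal to $s$. The other case is $m_s(\nu)=m_s(\lambda)+1$, and the contribution is then $1-t^{m_s(\nu)}$. These factors multiply to $\psi_{\lambda/\nu}$. In the same way, the positive steps give $\psi_{\nu/\mu}$.

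A step lowers a coordinate to $0$ exactly when $\nu$ has fewer nonzero parts than $\lambda$, that is, when $\bar n$ is in the first column. It contributes $1$ if the next step raises a zero coordinate, which happens exactly when $\mu$ and $\nu$ have equally many nonzero parts. Otherwise $n$ is also in the first column, $\nu$ has $n-\rho_n$ zero coordinates, and the contribution is $1-t^{2(n-\rho_n)}$.
\end{proof}

In type $A$, with $\varpi_j=\e_1+\cdots+\e_j$, there are only positive steps. The same computation turns (\ref{formula}) into Macdonald's formula $P_\lambda=\sum_S\psi_S^Ax^S$.

\section{Appendix: The types $G_2$, $F_4$ and $E_8$}

Here we take $\varpi_1$ to be the dominant short root. Then $\Psi_1$ has type $A_1$, $B_3$ or $E_7$, respectively, and we choose the rest of the flag to be minuscule. Only the first path of a pattern can have a folded step.

\begin{proposition}\label{merge}
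In types $G_2$ and $E_8$, the patterns fall into exactly $\dim V_\lambda$ classes, each containing one reduced pattern. The members of a class have the same weight, and they agree outside a window of at most two consecutive steps. In type $F_4$, we have $|\Pat(\lambda)|\le11\dim V_\lambda$.
\end{proposition}

In types $G_2$ and $E_8$, the sum over a class is thus again a product of local factors. Those that meet the window are replaced by a single factor, which is their product summed over the contents of the window. This gives a compression of Schwer's formula with exactly $\dim V_\lambda$ terms.

\begin{proof}
We assign a reduced path to each path having a step $0_\gamma$ from a vertex $\kappa$, with $\gamma$ not simple. The classes are the fibers of this assignment, with reduced paths sent to themselves. Corollary \ref{opt} then gives their number.

Suppose that the support of $\gamma$ contains a short simple root $\alpha$ with $\langle\kappa,\alpha^\vee\rangle>0$. Take the first such $\alpha$, and replace $0_\gamma$ by $0_\alpha$. The point $\kappa-\alpha/2$ is dominant. In types $E_8$ and $G_2$, one passes from $\alpha$ to $\gamma$ by simple reflections that increase the height, so $-\gamma\preceq-\alpha\prec\alpha\preceq\gamma$. Hence the result is a reduced path with the same vertices. In type $E_8$ such an $\alpha$ always exists, since $\langle\kappa,\gamma^\vee\rangle\ge1$.

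In type $G_2$, use fundamental weight coordinates, with the short simple root first. The positive short roots are
\[\gamma_1=(2,-1)\prec\gamma_2=(-1,1)\prec\gamma_3=(1,0).\]
The remaining case is $\kappa=(0,k)$. Dominance of $\kappa-\gamma/2$ forces $\gamma=\gamma_2$ and $k\ge1$. The next step must be $\gamma_3$, since $\kappa+\gamma_2$ is not dominant. Replace the steps $(0_{\gamma_2},\gamma_3)$ by $(\gamma_1,\gamma_2)$. These have the same sum, the new vertex $(2,k-1)$ is dominant, and the directions still increase.

In type $F_4$ there are ten non-simple positive short roots $\gamma$. For each of them, delete the step $0_\gamma$ from the patterns that contain it. This translates the later paths by $\varpi_1$, which is orthogonal to $\Psi_1$, and it gives an injection into the set of reduced patterns. The bound follows from Corollary \ref{opt}.
\end{proof}

\begin{remark}
In type $F_4$, no modification of the first path alone can remove all the extra terms. In the usual coordinates, take $\varpi_1=\e_1$ and $\lambda=\e_1+\e_2$, the highest root. The path $(0_{\e_2},\e_1,\e_1,\ldots)$ has weight $\e_2$. This weight has multiplicity one in $V_\lambda$, and it occurs in the adjoint module of $\Psi_1$, where it is not the highest weight. By (\ref{branch}) at $t=0$, no reduced path has weight $\e_2$. We leave open the problem of finding a product formula with exactly $\dim V_\lambda$ terms in this type.
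\end{remark}

\end{document}
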